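# Connectivity codes without expansion: the sharp cut threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connectivity code for a graph $H$ is a family of spanning subgraphs whose pairwise symmetric differences are connected and spanning. Alon proved that a $d$-regular graph has such a code of the largest conceivable size, $2^d$, if every set $W$ of at most half the vertices sends out at least $c|W|\log d$ edges. We show that for large $d$ neither expansion nor regularity is needed. It suffices that the minimum degree is at least $d$ and that every cut with at least three vertices on each side has at least $2d-1$ edges. The number $2d-1$ is best possible.

## 1. Introduction

Let $H=(V,E)$ be a finite simple graph, and let $m(H)$ be the largest size of a connectivity code for $H$. Two codewords cannot agree on a cut, so
$$m(H)\le 2^{\lambda(H)}\le 2^{\delta(H)},$$
where $\lambda$ is the edge-connectivity and $\delta$ is the minimum degree.

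### Previous results

Equality holds for complete graphs (Alon, Gujgiczer, Körner, Milojević and Simonyi [2]) and for $C_3\times C_3$ (Bai, Gao, Ma and Wu [5]). All products here are Cartesian. To our knowledge, the best general criterion is the following.

**Theorem (Alon [1]).** *There is a constant $c$ such that $m(H)=2^d$ whenever $H$ is $d$-regular and every connected set $W$ of at most half the vertices sends at least $c|W|\log d$ edges to its complement.*

Alon deduced that $m(H)=2^d$ if the second largest eigenvalue is at most $d-2c\log d$. He also observed that $m(H)\ge 2^{\lfloor\lambda(H)/2\rfloor}$ for all $H$, and that this is tight for even $\lambda$.

Recently Tian [13] constructed, for every $d\ge4$, infinitely many $d$-regular graphs with $m(H)=2^d$. These are suitably chosen lifts of $K_{d,d}$, and the construction does not weaken the hypothesis of Alon's theorem.

### New results

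We replace $c|W|\log d$ by a number that does not depend on $|W|$, and we determine that number exactly.

**Theorem 1.** *There is an absolute constant $d_0$ such that the following holds for $d\ge d_0$. Let $H$ be a simple graph with minimum degree at least $d$, in which every cut with at least three vertices on each side has at least $2d-1$ edges. Then $H$ has a linear connectivity code of size $2^d$. In particular, $m(H)=2^d$ if $\delta(H)=d$.*

*For every $d\ge4$ the assertion is false with $2d-2$ in place of $2d-1$, even for $d$-regular graphs.*

**Corollary 2.** *Let $H$ be connected, with sufficiently large minimum degree $d$. Then $m(H)=2^d$ in each of the following cases.*

1. *Every nonempty set $W$ of at most half the vertices sends out more than $2|W|$ edges.*
2. *$H$ is regular and its second largest eigenvalue is less than $d-4$.*
3. *$H$ is edge-transitive.*
4. *$H$ is vertex-transitive and any two vertices have fewer than $d/3$ common neighbours.*

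Case 1 already contains Alon's theorem, whose hypothesis forces $d\ge c\log d$. Case 4 covers hypercubes and all products of cycles in large dimension, whatever the cycle lengths. Such products can have arbitrarily small expansion.

**Corollary 3.** *For all large $k$, the minimum of $m(H)$ over graphs of edge-connectivity $k$ is exactly $2^{\lceil k/2\rceil}$.*

The odd case of Corollary 3 is new. We do not compute $d_0$, and our results say nothing about Alon's question on Ramanujan graphs of small degree.

### Method and notation

We use the criterion of [1, Lemma 2.1]. Suppose $v:E\to\mathbb F_2^d$ is such that the labels on every cut span $\mathbb F_2^d$. For $u\neq0$ the set $G_u=\{e:\langle u,v(e)\rangle=1\}$ then meets every cut, and $G_u\triangle G_{u'}=G_{u+u'}$. So the sets $G_u$ form a linear connectivity code of size $2^d$.

Alon finds $v$ by applying the local lemma to the cuts of $H$. Under our hypothesis an edge can lie in arbitrarily many minimal cuts of size $O(d)$, so that approach fails. Instead we construct a sparse family $\mathcal F$ of edge sets such that every cut contains a member of $\mathcal F$.

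Section 2 shows how to label a sparse family. Section 3 counts minimal cuts in very weak expanders. Section 4 decomposes $H$ into a hierarchy of such expanders, and Section 5 builds $\mathcal F$ from the hierarchy.

We write $\partial A$ for the set of edges leaving $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. The *sides* of the cut $\partial A$ are $A$ and its complement. Both are nonempty unless we say that the cut may be empty. A *bond* of a connected multigraph is an inclusion-minimal cut, or equivalently a cut with both sides connected. Every cut is a disjoint union of bonds, and a symmetric difference of cuts is a possibly empty cut.

In Sections 2–5, $d$ is sufficiently large, constants in $O(\cdot)$ are absolute, and
$$s=\lceil(\log_2 d)^2\rceil .$$

## 2. Labelling a sparse family

As in [1], we label most elements at random and finish greedily. The greedy step in [1] handles two constraints per edge. Here it must handle many.

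**Lemma 4.** *Fix $C\geq 1$ and let $d$ be large in terms of $C$. Let $\mathcal F$ be a family of subsets of a finite set $E$ such that:*

- **(a)** *every member has at least $d$ elements;*
- **(b)** *$|F\triangle F'|\ge d/2$ for distinct members $F,F'$;*
- **(c)** *for each $k$, every element lies in at most $d^{Ck/d}$ members of size $k$;*
- **(d)** *every element lies in at most $s^C$ members of size at most $d+s$.*

*Then there is $v:E\to\mathbb F_2^d$ such that $v(F)$ spans $\mathbb F_2^d$ for every $F\in\mathcal F$.*

**Proof.** In each member of size at most $d+s$, choose a subset of size exactly $d$, and call it a *block*. By (b), blocks from different members share at most $d+s-d/4\le 4d/5$ elements. Each element lies in at most $q=s^C$ blocks.

*Random step.* Independently for each element, leave it blank with probability $p=s/(8d)$, and otherwise give it a uniformly random label. For a block $T$, let $K_T$ be the space of vectors orthogonal to all labels given to $T$ in this step. There are three types of bad event.

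**Type 1.** The labels in a member of size $k>d+s$ do not span. Since $k-d\ge ks/(2d)=4pk$, a union bound over nonzero vectors bounds the probability by
$$2^d\left(\frac{1+p}{2}\right)^k\le 2^{d-k+2pk}\le 2^{-ks/(4d)}.$$

**Type 2.** A block has more than $s$ blanks, or its labels are linearly dependent. Let $b$ be its number of blanks. A list of $d-b$ random vectors is dependent with probability at most $2^{-b}$. So the probability of the event is at most
$$2^{-s}\,\mathbb E2^b+\mathbb E2^{-b}=2^{-s}(1+p)^d+(1-p/2)^d\le 2e^{-s/16}.$$

**Type 3.** For an element $x$ lying in some block, the event is the following. All blocks containing $x$ have at most $s$ blanks, and there are distinct blocks $T_1,\dots,T_r\ni x$ and nonzero vectors $u_i\in K_{T_i}$ that are linearly dependent.

Passing to a minimal dependent subfamily, we may assume that $r\ge2$, that $\sum u_i=0$, and that any $r-1$ of the $u_i$ are independent. Condition on the set of blanks. There are at most $2^q$ choices of the blocks, and then at most $2^{d(r-1)}$ choices of the vectors. The label of a nonblank element lying in exactly $j$ of the $T_i$ must satisfy $\min(j,r-1)$ independent linear equations. The total number of equations is at least
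$$r(d-s)-|T_1\cap\dots\cap T_r|\ge r(d-s)-4d/5 .$$
So the probability is at most $2^{q+qs-d/5}\le2^{-d/10}$. The event depends on at most $qd$ elements, and each element affects at most $qd$ such events.

For a bad event $B$ that depends on $n_B$ elements, put $y_B=2^{n_B/d}\Pr(B)$. The sum of $y_B$ over the events depending on a given element is at most
$$\sum_{k>d}\bigl(2d^C2^{-s/4}\bigr)^{k/d}+4qe^{-s/16}+qd\,2^{q-d/10}\le\frac1{2d}.$$
Write $B'\sim B$ if the two events depend on a common element. Since $1-y\ge4^{-y}$ on $[0,1/2]$,
$$y_B\prod_{B'\sim B}(1-y_{B'})\ge y_B\,4^{-n_B/(2d)}=\Pr(B).$$
By the asymmetric Lovász local lemma [4, Chapter 5], some outcome avoids all bad events. Fix such an outcome.

*Completion.* Label the blanks one at a time, keeping the labels within each block independent. Let $x$ be the next blank. Each block $T\ni x$ has fewer than $d$ labels, so some nonzero $u_T$ is orthogonal to all its current labels. In particular $u_T\in K_T$.

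No event of type 2 or 3 occurred, so the vectors $u_T$ for $T\ni x$ are linearly independent. We can therefore choose $v(x)$ with $\langle u_T,v(x)\rangle=1$ for all $T\ni x$. This preserves independence in every block. At the end every block carries a basis, and the larger members already span. ∎

## 3. Counting bonds in weak expanders

**Lemma 5.** *Let $P$ be a $d/2$-edge-connected loopless multigraph on $n\ge2$ vertices. Suppose that every set $A$ of at most $n/2$ vertices spans at most $d|A|$ edges and satisfies $|\partial A|\ge|A|^{3/4}/16$. Then every edge lies in at most $d^{O(k/d)}$ bonds of size $k$.*

Easo, Severo and Tassion [6] proved a bound $e^{O(k)}$ for minimal cutsets in uniformly transient graphs; see also [8]. We need a much smaller exponential rate. Like them, we show that one random experiment produces each bond with reasonable probability. Our experiment is a weighted random spanning tree. The use of a tree packing follows Karger [9].

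We recall standard facts about electrical networks (see [11]). Consider a connected network with conductances $c_e$ and Laplacian $L$. Let $\tau$ be the sum over spanning trees of the product of their conductances. The effective resistance is
$$R(x,y)=\max_{f\text{ nonconstant}}\frac{(f(x)-f(y))^2}{f^{\mathsf T}Lf}.$$

- **(E1)** Deleting a row and the corresponding column of $L$ leaves a matrix with determinant $\tau$. Identifying two vertices $x,y$ multiplies $\tau$ by $R(x,y)$ and increases no resistance.
- **(E2)** $R$ is a metric, and $R(x,y)\le1/c_e$ for an edge $e=xy$. Foster's identity says that $\sum_{e=xy}c_eR(x,y)$ is the number of vertices minus one.
- **(E3)** The Schur complement $S$ of $L$ onto a nonempty vertex set $Z$ is the Laplacian of a connected network on $Z$ with the same resistances. For $z\in Z$, let $h_z$ equal $1$ at $z$, vanish on $Z\setminus\{z\}$, and be harmonic off $Z$. Then $h_z\ge0$, $\sum_z h_z=1$, and $h_z^{\mathsf T}Lh_z=S_{zz}$.

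**Proof of Lemma 5.**

*Step 1: an energy inequality.* Let $f$ be a real function on the vertices, and put $\mathcal E(f)=\sum_{xy\in E(P)}(f(x)-f(y))^2$. Order the vertices so that the values are $f_1\ge\dots\ge f_n$. We claim that
$$f_a-f_{n+1-a}\le O(d^{1/2}a^{-1/4})\sqrt{\mathcal E(f)}\qquad(1\le a\le n).\tag{1}$$

Let $A_j$ consist of the first $j$ vertices, and put $h=\lfloor n/2\rfloor+1$. Suppose $a<b\le\min(2a,h)$, and put $\varphi=\lceil a^{3/4}/16\rceil$. Let $E'$ consist of the edges inside $A_{b-1}$, together with $\varphi$ edges of $\partial A_{b-1}$ whose ends in $A_{b-1}$ come earliest. Then $|E'|\le3da$.

For $a\le j<b$, either $\partial A_j$ contains all $\varphi$ chosen boundary edges, or $\partial A_j\subseteq E'$. In both cases $|\partial A_j\cap E'|\ge\varphi$. Hence
$$\varphi(f_a-f_b)\le\sum_{j=a}^{b-1}(f_j-f_{j+1})|\partial A_j\cap E'|\le\sum_{xy\in E'}|f(x)-f(y)|\le\sqrt{3da\,\mathcal E(f)}.$$
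Summing along $a,2a,4a,\dots$ gives $f_a-f_h\le O(d^{1/2}a^{-1/4})\sqrt{\mathcal E(f)}$. This bound is trivial for $a\ge h$. Applying it also to $-f$, and using $f_h\le f_{n+1-h}$, gives (1).

*Step 2: reweighting a tree.* Fix a spanning tree $T$. Give its edges conductance $d^7$ and all other edges conductance $1$. Let $\mathcal E_T\ge\mathcal E$ be the resulting energy. We claim that
$$\mathcal E_T(f)\ge d\,(f(x)-f(y))^2\quad\text{for all } f,x,y.\tag{2}$$

Put $a=\min(n,d^5)$. A subtree of $T$ with $a$ vertices that contains $x$ has a vertex with value at most $f_a$. Cauchy–Schwarz along the path to that vertex gives $f(x)\le f_a+d^{-1}\sqrt{\mathcal E_T(f)}$. Similarly $f(y)\ge f_{n+1-a}-d^{-1}\sqrt{\mathcal E_T(f)}$.

If $a=n$, then $f_a-f_{n+1-a}\le0$. Otherwise (1) bounds this difference by $O(d^{-3/4})\sqrt{\mathcal E_T(f)}$. Thus $f(x)-f(y)\le O(d^{-3/4})\sqrt{\mathcal E_T(f)}$, which implies (2).

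*Step 3: a small net.* Let $F$ be a bond of size $k$, with sides $W$ and $W'$, such that $r=|F\cap T|\le5k/d$. Let $L_W$, $R_W$ and $\tau(W)$ refer to the weighted network induced on $W$.

Put $\rho=16/d$. Let $Z\subseteq W$ be a maximal set whose pairwise $R_W$-distances are at least $\rho$, and let $N=|Z|$. Take $S$ and $h_z$ from (E3), applied to $L_W$. Foster's identity for the network on $Z$ gives
$$\operatorname{tr}S\le 2N/\rho=Nd/8 .$$

Put $g_z=\max(2h_z-1,0)$ on $W$, and $g_z=0$ on $W'$. These functions take values in $[0,1]$ and have disjoint supports. By (2), $\mathcal E_T(g_z)\ge d$. The edges inside $W$ contribute at most $4S_{zz}$ to this energy. At most $r$ of the supports contain an end of an edge of $F\cap T$. Summing over the other $z$ gives
$$(N-r)d\le4\operatorname{tr}S+k\le Nd/2+k.$$
Therefore $N\le12k/d$.

*Step 4: a determinant bound.* Let the edges of $F$ have conductances $c_1,\dots,c_k$ and ends $x_1,\dots,x_k$ in $W$. Write $\mathbf 1_x$ for the unit vector at $x$, and put $D_W=\sum_i c_i\mathbf 1_{x_i}\mathbf 1_{x_i}^{\mathsf T}$. We claim that
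$$\det(L_W+3D_W)\le d^{O(k/d)}\,\tau(W).\tag{3}$$

Choose $z_i\in Z$ with $R_W(x_i,z_i)<\rho$. Put $b_i=\mathbf 1_{x_i}-\mathbf 1_{z_i}$ and $D'=6\sum_i c_i\mathbf 1_{z_i}\mathbf 1_{z_i}^{\mathsf T}$. In the positive semidefinite order,
$$3D_W\preceq D'+6\sum_i c_ib_ib_i^{\mathsf T}.$$
The matrix $L_W+D'$ is positive definite. Adding $6c_ib_ib_i^{\mathsf T}$ to a positive definite matrix $Q\succeq L_W$ multiplies its determinant by $1+6c_ib_i^{\mathsf T}Q^{-1}b_i$. Also $b_i^{\mathsf T}Q^{-1}b_i\le R_W(x_i,z_i)$, by the definition of resistance. Hence
$$\det(L_W+3D_W)\le(1+6\rho)^k(1+6d^7\rho)^r\det(L_W+D')\le d^{O(k/d)}\det(L_W+D').$$

Since $D'$ is supported on $Z$, (E1) and the Schur determinant formula give
$$\det(L_W+D')=\tau(W/Z)\,\det(S+D'|_Z),$$
where $W/Z$ is obtained by identifying all vertices of $Z$.

We have $\operatorname{tr}(S+D'|_Z)\le7d^7k$. By the AM–GM inequality,
$$\det(S+D'|_Z)\le(7d^8)^N\left(\frac{k}{dN}\right)^N\le(7d^8)^Ne^{k/d}= d^{O(k/d)}.$$

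The network on $W$ is connected, adjacent vertices are at resistance at most $1$, and every vertex is within $\rho$ of a point of $Z$. So $Z$ can be ordered with each point after the first at resistance at most $1+2\rho\le2$ from an earlier point. Identifying the points in this order gives $\tau(W/Z)\le2^N\tau(W)$, by (E1). This proves (3).

*Step 5: counting.* Let $L$ be the weighted Laplacian of $P$. We have
$$L+\mathbf 1_{x_1}\mathbf 1_{x_1}^{\mathsf T}\preceq(L_W+3D_W)\oplus(L_{W'}+3D_{W'}).$$
The left side has determinant $\tau(P)$. Applying (3) to both sides of the bond gives
$$\tau(P)\le d^{O(k/d)}\,\tau(W)\tau(W').$$

Fix an edge $e$. If $e\in F$, then $e$ together with spanning trees of $W$ and $W'$ forms a spanning tree of $P$. This tree and $e$ determine $F$. Hence the sum of $\tau(W)\tau(W')$ over all bonds containing $e$ is at most $\tau(P)$. It follows that $e$ lies in at most $d^{O(k/d)}$ bonds of size $k$ with $|F\cap T|\le5k/d$.

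Finally, a $2t$-edge-connected multigraph has $t$ edge-disjoint spanning trees [12]. So $P$ has $\lfloor d/4\rfloor\ge d/5$ such trees, and each bond of size $k$ meets one of them in at most $5k/d$ edges. Sum over these trees. Their number is absorbed in $d^{O(k/d)}$, because $k\ge d/2$. ∎

## 4. A hierarchy of weak expanders

In this section and the next, $H$ satisfies the hypothesis of Theorem 1. The symbol $\partial$ refers to $H$, and $\partial_X$ refers to $H[X]$. We write $E(X)$ for the edge set of $H[X]$.

Call a vertex *light* if its degree is at most $2d-2$. Call a set $S$ *tiny* if $1\le|S|\le2$ and $|\partial S|\le2d-2$. Thus a tiny set is either one light vertex or two adjacent vertices of degree $d$. Nonempty subsets of tiny sets are tiny. By hypothesis, $H$ is $d$-edge-connected and
$$\text{every cut of $H$ with at most $2d-2$ edges has a tiny side.}\tag{4}$$

Call $X\subseteq V$ *good* if $|X|\ge2$ and:

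- **(G1)** every tiny $S\subseteq X$ satisfies $e(S,X\setminus S)\ge|\partial S|/2$;
- **(G2)** every cut of $H[X]$ with fewer than $d$ edges has a tiny side.

The set $V$ is good. If $X$ is good, then $X$ is not tiny and $H[X]$ is $d/2$-edge-connected.

We will start from the partition of $V$ into singletons and repeatedly merge parts. When at least two parts are merged into a set $X$, we call them the *children* of $X$. Let $P_X$ be obtained from $H[X]$ by contracting each child and deleting loops. A set of parts is called tiny if its union is tiny.

**Lemma 6.** *The merges can be chosen so that they end with the partition $\{V\}$, every merged set $X$ is good, and:*

- **(P1)** *every set of $a\le|V(P_X)|/2$ vertices of $P_X$ spans at most $da$ edges;*
- **(P2)** *a cut of $P_X$ with no tiny side, whose smaller side has $a$ vertices of $P_X$, has more than $d-1+a^{3/4}/16$ edges.*

The proof takes a minimal violator of a concave inequality, in the spirit of Komlós and Szemerédi [10].

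**Proof.** Let $\mathcal P$ be the current partition. It has at least two parts, each a singleton or good. If some part has a tiny complement, then $|\mathcal P|\le3$, and we merge all parts into $V$. In that case (P1) is trivial and (P2) is vacuous.

Otherwise, by (4), every part $Y$ is a light singleton or has $|\partial Y|\ge2d-1$. For nonempty $\mathcal A\subseteq\mathcal P$, let $e(\mathcal A)$ count the edges between distinct members of $\mathcal A$, and put
$$\Phi(\mathcal A)=\sum_{Y\in\mathcal A}\min(|\partial Y|,2d-1)-2e(\mathcal A).$$
If $\mathcal A$ consists of light singletons, then $\Phi(\mathcal A)$ is the number of edges leaving their union. This applies whenever $\mathcal A$ is tiny.

Call $\mathcal A$ *deficient* if it is not tiny and
$$\Phi(\mathcal A)<2d-2+\tfrac12|\mathcal A|^{3/4}.$$
The family $\mathcal P$ is deficient, because $\Phi(\mathcal P)\le0$. No single part is deficient. Choose an inclusion-minimal deficient family $\mathcal X$, and merge it into $X$. Every nonempty proper subfamily of $\mathcal X$ has $\Phi\ge0$, which gives (P1).

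Partition $\mathcal X$ into nonempty families $\mathcal A,\mathcal B$, of sizes $a,b$ and with unions $A,B$. Then
$$2e(A,B)=\Phi(\mathcal A)+\Phi(\mathcal B)-\Phi(\mathcal X).$$

*The two families are not both tiny.* Otherwise $\mathcal X$ consists of at most four light singletons, and $\Phi(\mathcal X)=|\partial X|$. If $|X|=2$, then $|\partial X|\ge2d-1$, since $X$ is not tiny. If $|X|\in\{3,4\}$, then $|\partial X|\ge3(d-3)$. Both contradict deficiency.

*If neither is tiny*, and $a\le b$, then minimality gives
$$2e(A,B)>2d-2+\tfrac12\bigl(a^{3/4}+b^{3/4}-(a+b)^{3/4}\bigr)\ge2d-2+\tfrac18a^{3/4}.$$
Here we used $(a+b)^{3/4}-b^{3/4}\le\frac34ab^{-1/4}\le\frac34a^{3/4}$. This proves (P2).

*If $\mathcal A$ is tiny*, then $a\le 2$ and
$$2e(A,B)>|\partial A|-\tfrac12\bigl((a+b)^{3/4}-b^{3/4}\bigr)\ge|\partial A|-1.$$
By integrality,
$$2e(A,B)\ge|\partial A|.\tag{5}$$

*Proof of (G1).* Let $S\subseteq X$ be tiny. If $S$ lies in a good child, use (G1) for that child. If $S$ is a union of children, use (5). These two cases cover all tiny singletons.

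In the remaining case $S=\{x,y\}$, where $x$ lies in a good child $Y$ and $y\notin Y$. Then $x$ has at least $d/2$ neighbours in $Y$, and $y$ has at least $d/2$ neighbours in $X$. So $e(S,X\setminus S)\ge d-1=|\partial S|/2$.

*Proof of (G2).* Partition $X$ into nonempty sets $A,B$ with $e(A,B)<d$. Suppose a child $Y$ is split by this partition. By (G2) for $Y$, one of its two pieces, say $S$, is tiny. Move $S$ to the side containing $Y\setminus S$.

This move increases none of $e(A,B)$, $|\partial A|$ and $|\partial B|$. Indeed, each of the three edge sets loses all edges between $S$ and $Y\setminus S$, and can gain only other edges of $\partial S$. By (G1) for $Y$, the loss is at least the gain.

After doing this for each split child, we obtain unions of children $A',B'$ with $e(A',B')<d$. By (P2), one of them, say $A'$, is empty or tiny. In either case, using (5) when $A'$ is tiny,
$$|\partial B|\ge|\partial B'|=|\partial X|+2e(A',B')-|\partial A'|\ge|\partial X|.$$
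Hence
$$|\partial A|=2e(A,B)+|\partial X|-|\partial B|\le2d-2.$$
By (4), either $A$ is tiny or $V\setminus A$ is tiny. In the second case $B$ is tiny. ∎

Let $\mathcal L$ be the family of merged sets. Any two of them are nested or disjoint, and every edge of $H$ belongs to exactly one $P_X$.

Each $P_X$ satisfies the hypotheses of Lemma 5. It is $d/2$-edge-connected because $H[X]$ is, and (P1) gives the sparsity condition. The boundary condition follows from (P2) for cuts with no tiny side. For the other cuts, the smaller side has at most two vertices, so edge-connectivity suffices.

## 5. Construction of the code

Let $X\in\mathcal L$. Call a bond of $H[X]$ *essential* if $X=V$, or if neither side consists of at most two light vertices. Consider the essential bonds of all the graphs $H[X]$ as subsets of $E$. Let $\mathcal F$ be the family of inclusion-minimal sets among them.

Every cut of $H$ contains a member of $\mathcal F$. So the existence part of Theorem 1 follows once we verify conditions (a)–(d) of Lemma 4 with an absolute constant $C$.

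### Conditions (a) and (b)

Condition (a) follows from (G2) and the $d$-edge-connectivity of $H$.

For (b), let distinct $F,F'\in\mathcal F$ be bonds of $H[X]$ and $H[X']$. If $X\cap X'=\emptyset$, then $F$ and $F'$ are disjoint. Otherwise we may assume $X'\subseteq X$. The set $(F\cap E(X'))\triangle F'$ is a cut of $H[X']$, and it is nonempty because $F'\not\subseteq F$. It therefore has at least $d/2$ edges, all of which lie in $F\triangle F'$.

### The structure of a member

Let $F\in\mathcal F$ have size $k$. Choose a minimal $X\in\mathcal L$ such that $F$ is an essential bond of $H[X]$.

For each good child $Y$ of $X$, the set $F\cap E(Y)$ is a possibly empty cut of $H[Y]$. Write it as a disjoint union of bonds of $H[Y]$. None of these is essential in $H[Y]$, since an essential one would equal $F$ by the minimality of $F$, contradicting the choice of $X$. So each has a side consisting of at most two light vertices.

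Over all children there are at most $2k/d$ of these bonds. Let $M$ be the symmetric difference of their small sides. Then $F_0=F\triangle\partial_XM$ is a possibly empty cut of $H[X]$ with no edge inside a child. Since children are connected, $F_0$ is a possibly empty cut of $P_X$. Thus
$$F=F_0\triangle\partial_XM,\qquad|M|\le4k/d,\qquad|F_0|\le k+2d|M|\le9k,\tag{6}$$
and every vertex of $M$ is light and lies in a good child of $X$.

### Condition (c)

Call an edge set an *atom* if it is a bond of some $P_X$, or the star $\partial\{x\}$ of a light vertex. Atoms have size at least $d/2$. By Lemma 5, every edge lies in at most $d^{O(j/d)}$ atoms of size $j$. Call a family of atoms *connected* if its intersection graph is connected.

By (6), $F=E(X)\cap U$, where $U$ is the symmetric difference of a family of atoms of total size at most $17k$. Each of these atoms meets $E(X)$ in a cut of $H[X]$. The connected components of the family thus contribute disjoint, possibly empty, cuts of $H[X]$ with union $F$. Since $F$ is a bond, only one contribution is nonempty. So we may take the family to be connected.

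Give an atom $\alpha$ the weight $w(\alpha)=d^{-C'|\alpha|/d}$, and give a family the product of the weights of its atoms. For a large enough absolute constant $C'$, every edge $e$ satisfies
$$\sum_{\alpha\ni e}w(\alpha)(1+1/d)^{|\alpha|}\le1/d.\tag{7}$$

We claim that the connected families covering any given edge $e$ have total weight at most $1/d$. We use induction on the maximum number of atoms allowed. Remove from such a family an atom $\alpha\ni e$. Each remaining component covers an edge of $\alpha$, and different components cover different edges. By induction, the total weight is at most the left side of (7). This proves the claim.

Hence at most $d^{17C'k/d}$ connected families of total size at most $17k$ cover $e$. Each determines a set $U$. For fixed $U$, the sets $E(X)\cap U$ that contain $e$ are nested, so at most one of them belongs to $\mathcal F$. This proves (c).

### Condition (d)

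Call a cut of some $P_X$ *critical* if it has at most $d+2s$ edges and neither side, viewed as a subset of $V$, consists of at most four light vertices.

**Claim.** *Every edge lies in at most $J=s^{O(1)}$ critical cuts.*

*Proof.* Let $A$ be the smaller side in $P_X$ of a critical cut. By (P2), $A$ has at most $s^2$ vertices of $P_X$.

We first show that $P_X[A]$ is $d/5$-edge-connected. Partition $A$ into nonempty sets $A_1,A_2$. They are not both tiny, so suppose $A_1$ is not. Its complement in $P_X$ is not tiny either, as it contains the complement of $A$. By (P2), $|\partial_XA_1|\ge d$. Hence
$$2e(A_1,A_2)=|\partial_XA_1|+|\partial_XA_2|-|\partial_XA|\ge d/2-2s\ge2d/5 .$$

We now use a random growth argument, as in Goldreich and Ron [7]. In each of $t$ rounds, mark each edge of $P_X$ independently with probability $1-2^{-5/d}$. Suppose the edges marked so far inside $A$ form $N\ge2$ components. In the next round, each component is joined to another with probability at least $1/2$. So the expected new number of components is at most $3N/4$.

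The expectation of $N-1$ thus shrinks by a factor of $3/4$ or better in each round. For a suitable $t=O(\log s)$ independent of $A$, the marked edges inside $A$ connect $A$ with probability at least $1/2$. Independently, no edge of $\partial_XA$ is marked with probability at least $2^{-10t}$.

So $A$ is a component of the marked graph with probability at least $2^{-10t-1}=s^{-O(1)}$. For different sets $A$ containing a given vertex, these events are disjoint. Each edge belongs to just one $P_X$, and if it lies in $\partial_X A$ then $A$ contains one of its two ends. The claim follows. ∎

Now let $F\in\mathcal F$ have size at most $d+s$ and contain a given edge $e$. In (6) we have $|M|\le4$.

*Case 1: $F_0$ is empty or has a side consisting of at most four light vertices.* Then $F=\partial_XM'$ for a set $M'$ of at most eight light vertices. If $|M'|\ge3$, then $|F|\ge3(d/2-7)>d+s$, because $H$ is simple. So $|M'|\le2$.

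Since $F$ is essential, $X=V$. Then $|F|<2d-2$ forces $|M'|=1$. So $F$ is the star of one of the two ends of $e$.

*Case 2: otherwise.* Then $|F_0|\ge d$ by (P2). For $x\in M$, let $p_x\ge d/2$ be its degree in $H[X]$, and let $q_x$ be the number of edges of $F_0$ at $x$. By (G1), at least half the edges at $x$ lie inside its child. None of those is in $F_0$, so $p_x-2q_x\ge0$. Since $M$ spans at most six edges,
$$d+s\ge|F|\ge|F_0|+\sum_{x\in M}(p_x-2q_x)-12 .$$
It follows that $F_0$ is critical, and that $q_x\ge(p_x-s-12)/2\ge d/5$ for every $x\in M$.

Since $e\in F$, either $e\in F_0$ or an end $x$ of $e$ lies in $M$. In the second case $F_0$ contains at least $d/5$ of the fewer than $2d$ edges at $x$. By double counting, at most $10J$ critical cuts do this for a given $x$. So there are at most $21J$ choices for $F_0$.

The cut $F_0$ determines $X$. At most ten vertices of $H$ meet $d/5$ or more edges of $F_0$, so there are at most $2^{10}$ choices for $M$. These data determine $F$.

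Altogether, $e$ lies in at most $2+21\cdot2^{10}J=s^{O(1)}$ members of size at most $d+s$. This proves (d).

Lemma 4 now gives a labelling in which every cut of $H$ spans $\mathbb F_2^d$. Hence $H$ has a linear connectivity code of size $2^d$. ∎

## 6. Sharpness and the corollaries

We use Alon's pigeonhole bound [1, Lemma 3.1]:

> Suppose $H$ has more than $\binom{2^t+1}{2}$ edge sets, each of size at most $t$, such that deleting any two of them disconnects $H$. Then $m(H)\le2^t$.

Indeed, among $2^t+1$ codewords, some pair agrees on each of the sets. So one pair agrees on two of them, which is impossible.

**Sharpness in Theorem 1.** Let $d\ge4$, and take Alon's example $H=K_{d-1}\times C_\ell$ with $\ell$ large. It is $d$-regular. The matchings between consecutive cliques give $m(H)\le2^{d-1}$. We check that every cut with sides $A,B$ of size at least three has at least $2d-2$ edges.

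This is clear if the cut splits all $d-1$ copies of $C_\ell$. If it splits at least three copies of $K_{d-1}$, it has at least $3(d-2)\ge2d-2$ edges.

Otherwise some copy of $C_\ell$ lies in one side, say $B$. Every clique meeting $A$ is then split, so $A$ meets at most two cliques. If it meets one, then $|\partial A|=|A|(d+1-|A|)\ge2d-2$. If it meets two, the cut contains at least $2(d-2)$ clique edges and at least two cycle edges. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** We verify the hypothesis of Theorem 1. A set of $w$ vertices with $3\le w\le d-2$ sends out at least $w(d+1-w)\ge3(d-2)\geq 2d-1$ edges. So both sides of a cut violating the hypothesis have at least $d-1$ vertices. This settles case 1.

If $H$ is $d$-regular with second largest eigenvalue $\theta$, then $|\partial W|\ge(d-\theta)|W|/2$ for $|W|\le|V|/2$ [3]. So case 2 follows from case 1.

For cases 3 and 4 we use the standard uncrossing argument. Let $\mu$ be the least size of a cut with at least three vertices on each side, and suppose $\mu\le2d-2$. Among the sides of all such cuts of size $\mu$, let $A$ be a smallest. Then $d-1\le|A|\le|V|/2$.

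Suppose an image $A'\ne A$ of $A$ under an automorphism meets $A$. If $|A\cap A'|\ge3$, then also $|V\setminus(A\cup A')|\ge3$, and the inequality
$$|\partial(A\cap A')|+|\partial(A\cup A')|\le|\partial A|+|\partial A'|=2\mu$$
contradicts the choice of $A$. If $|A\cap A'|\le2$, the inequality
$$|\partial(A\setminus A')|+|\partial(A'\setminus A)|\le2\mu$$
does the same. So distinct images of $A$ are disjoint.

The set $A$ spans an edge, because $d|A|>\mu$. No automorphism can map this edge to an edge of $\partial A$. So $H$ is not edge-transitive, which settles case 3.

If $H$ is vertex-transitive, the stabiliser of $A$ is transitive on $A$. So all vertices of $A$ have the same number $j\ge1$ of neighbours outside $A$. From $j|A|\le2d-2$ we get $j\le2$ and $|A|\le2d-2$. The average number of common neighbours of two vertices of $A$ is then at least $(d-2)(d-3)/(2d-3)\ge d/3$. This settles case 4. ∎

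**Proof of Corollary 3.** The lower bound is Theorem 1 with $d=\lceil k/2\rceil$.

For the upper bound we adapt an example from [1]. Arrange many disjoint copies of $K_{k+2}$ in a ring. Join consecutive copies by matchings of size $\lceil k/2\rceil$, except for one matching of size $\lfloor k/2\rfloor$. This graph has edge-connectivity $k$, and the pigeonhole bound gives $m(H)\le2^{\lceil k/2\rceil}$. ∎
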